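\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\renewcommand{\descriptionlabel}[1]{\hspace{\labelsep}\emph{#1:}}
\renewcommand{\iff}{\leftrightarrow}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Open Question}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Rfn}{\mathrm{Rfn}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\Bell}{\mathrm{Bell}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\BS}{\mathcal{B}(\Sigma_1)}
\newcommand{\sco}{\mathsf{s}}
\newcommand{\init}{\sqsubseteq}
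\newcommand{\gnum}[1]{\ulcorner #1\urcorner}

\title{Invariant Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kurahashi and Visser have shown that Rosser sentences of consistent theories can be chosen extensionally. So extensionality does not explain what is canonical about G\"odel's sentence. We show that invariance under isomorphisms of provability algebras does. Over any consistent c.e.~extension of $\PA$, a sentence is fixed by all automorphisms of the provability algebra if and only if it is equivalent to a Boolean combination of finitely iterated consistency statements. In particular, these are the only definable elements.

The proof rests on a version of the Pour-El--Kripke Theorem that preserves the provability operator. This version solves the isomorphism problem for the provability algebras of $\Sigma_1$-unsound theories: height is a complete invariant. It classifies the algebras of $\Sigma_1$-sound theories up to verifiable isomorphism. For example, $\PA$ and $\PA+\Con(\PA)$ have isomorphic algebras.
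\end{abstract}

\maketitle

\section{Introduction}

There are two classical recipes for a sentence independent of a theory $U$. G\"odel's gives the consistency statement of $U$. Rosser's applies to more theories, but refers to the order in which proofs are listed. It is widely felt that the first sentence is canonical and the second is not. We would like to have a theorem that says so.

The obvious test of canonicity is that equivalent theories should receive equivalent sentences. For an assignment of sentences $\rho_\phi$ to the theories $\PA+\phi$, the test reads as follows.
\begin{description}
\item[Conditional Extensionality] $\PA+\phi\vdash\rho_\phi\iff\rho_\psi$, whenever $\PA\vdash\phi\iff\psi$.
\end{description}
Shavrukov and Visser \cite{SV} found independent $\Delta_2$-sentences that pass it for all consistent $\PA+\phi$. Hamkins \cite{Ham} asked for a $\Pi_1$-formula that does the same, with the equivalences provable in $\PA$ itself. Kurahashi and Visser showed that there is no such formula, and that the inconsistent extensions are the only obstacle.

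\begin{theorem}[Kurahashi and Visser \cite{KV}]
Some $\Pi_1$-formula $\rho(x)$ has the following properties for every $\phi$ consistent with $\PA$. The sentence $\rho(\gnum\phi)$ is independent of $\PA+\phi$, and $\PA\vdash\phi\iff\psi$ implies $\PA\vdash\rho(\gnum\phi)\iff\rho(\gnum\psi)$.
\end{theorem}

Thus extensionality does not separate G\"odel from Rosser. Monotonicity does better. Looking for an analogue of Martin's Conjecture, Montalb\'an and Walsh \cite{MW} proved that no computable monotone function lies strictly between $\phi$ and $\phi\wedge\Con(\phi)$ at every consistent $\phi$. However, Walsh \cite{Wal} showed that a computable monotone function may oscillate between different iterates of consistency.

In this paper we strengthen extensionality in another direction. The \emph{provability algebra} $\D_U$, also called the diagonalizable or Magari algebra \cite{Mag}, is the Lindenbaum algebra of $U$ with the operation induced by the provability predicate $\Box_U$. An \emph{operator} on a class of theories assigns a sentence $\rho_U$ to each $U$ in the class. We ask that it depend only on the algebra.
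\begin{description}
\item[Invariance] If $U,U'$ are in the class and $e:\D_U\to\D_{U'}$ is an isomorphism, then $U'\vdash e(\rho_U)\iff\rho_{U'}$.
\end{description}
If $\PA\vdash\phi\iff\psi$, the identity is an isomorphism from $\D_{\PA+\phi}$ to $\D_{\PA+\psi}$. Conditional Extensionality is just Invariance for these isomorphisms.

G\"odel's operator is invariant. So is every operator given by a \emph{letterless} modal formula, that is, one built from $\bot$ with the connectives and $\Box$. Up to equivalence, these are the Boolean combinations of the statements $\Con^n(U):=\neg\,\Box_U^n\bot$. Our first main result says that there is nothing else.

\begin{theorem}\label{fixed}
Let $U$ be any consistent c.e.~extension of $\PA$. For a sentence $\phi$, the following are equivalent.
\begin{enumerate}[1.]
\item $\phi$ is $U$-provably equivalent to a Boolean combination of sentences $\Con^n(U)$.
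\item $\phi$ is first-order definable in $\D_U$ without parameters.
\item $\phi$ is fixed by all automorphisms of $\D_U$.
\item $\phi$ is fixed by all computable automorphisms of $\D_U$.
\end{enumerate}
\end{theorem}

This determines all invariant operators (Corollary~\ref{operators}). No assumption of computability, monotonicity or bounded complexity is needed.

To prove the theorem we need many isomorphisms. For the Boolean structure alone, they are supplied by Pour-El and Kripke \cite{PK}, who showed that all the Lindenbaum algebras in question are computably isomorphic. With $\Box$ present this fails: Shavrukov \cite{Sh93} proved that $\D_\PA$ and $\D_\ZF$ are not isomorphic. His criterion, which concerns $\Sigma_1$-sound theories, was improved by Adamsson and by Kolmakov; see \cite{Kol}. The closest positive result is also due to Shavrukov \cite{Sh97}. He obtained an isomorphism from a provable form of mutual conservativity for the class $\BS$ of Boolean combinations of $\Sigma_1$-sentences. This covers $\ZF$ and $\mathsf{GB}$. In the same paper he constructed non-identity automorphisms. See \cite{BV} for a survey of problems in the area.

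Two notions govern our isomorphism theorem. The \emph{height} of $U$ is the least $n$ with $U\vdash\Box^n_U\bot$, or $\infty$ if there is none. Given theories $U_0,U_1$ with provability predicates $\Box_0,\Box_1$, and a $\Sigma_1$-sentence $\sigma$, let $\Coh(\sigma)$ be the arithmetical sentence
\[
\forall\gamma\in\BS\,\bigl(\Box_0(\sigma\vee\gamma)\iff\Box_1(\sigma\vee\gamma)\bigr).
\]
We call $U_0$ and $U_1$ \emph{coherent} if, for some \emph{false} $\Sigma_1$-sentence $\sigma$, the sentence $\Coh(\sigma)$ is true and provable in both. The word is borrowed from \cite{Sh97}, whose hypothesis corresponds to the case $\sigma=\bot$.

An isomorphism is \emph{computable} if it is induced by a computable function on sentences. It is \emph{verifiable} if, in addition, there is a true $\Pi_1$-sentence $\pi$ such that both theories $U_i+\pi$ prove that this function is total and induces an isomorphism.

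\begin{theorem}\label{iso}
Let $U_0$ and $U_1$ be consistent c.e.~extensions of $\PA$. There is a verifiable isomorphism between $\D_{U_0}$ and $\D_{U_1}$ if and only if $U_0$ and $U_1$ are coherent and have the same height.
\end{theorem}

Coherence demands nothing of the models in which $\sigma$ holds. These may be all the models, and so we obtain isomorphisms between quite unrelated theories.

\begin{cor}\label{examples}
Among consistent c.e.~extensions of $\PA$, we have the following.
\begin{enumerate}[1.]
\item Two $\Sigma_1$-unsound theories have isomorphic provability algebras if and only if they have the same height.
\item If $U$ is $\Sigma_1$-sound and $\pi$ is a true $\Pi_1$-sentence, then $\D_U\cong\D_{U+\pi}$.
\end{enumerate}
In both cases the isomorphism can be taken to be computable.
\end{cor}

In Section~\ref{construction}, we build the isomorphisms and derive Corollary~\ref{examples}. In Section~\ref{invariant}, two variations of the construction give Theorem~\ref{fixed}. In Section~\ref{necessity}, we prove the remaining direction of Theorem~\ref{iso}. For \emph{arbitrary} isomorphisms between the algebras of $\Sigma_1$-sound theories, the necessary condition we obtain there is weaker than coherence, and we leave the exact criterion open.

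\section{Provability algebras and related background}

A \emph{theory} has a primitive recursive language that includes the language of arithmetic. It comes with a $\Sigma_1$-formula defining its axioms, and $\PA$ verifies that these include the axioms of $\PA$. The numbers may form a separate sort, and no induction is required for new symbols. Thus $\ZF$ is covered.

We write the usual provability predicate $\Box_U$ in $\Sigma_1$-form and call its witnesses \emph{$U$-proofs}. The L\"ob Conditions and $\Sigma_1$-completeness are verifiable in $\PA$, uniformly in the sentences involved. The theory $U+\phi$ is presented in the obvious way, so that $\Box_{U+\phi}\psi$ is equivalent to $\Box_U(\phi\to\psi)$. We do not distinguish between a sentence and its class in $\D_U$.

Let $H_n$ be $\Box^{n+1}\bot\wedge\neg\,\Box^n\bot$. These sentences are pairwise incompatible, and $\Box^n\bot$ is equivalent to $\bigvee_{k<n}H_k$. Let $\Rfn(U)$ be the set of all sentences $\Box_U\psi\to\psi$. The next lemma is a standard application of the modal logic $\GL$. This logic is arithmetically sound, and is complete for finite transitive irreflexive Kripke models \cite{Boo}.

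\begin{lem}\label{chain}
Let $R$ be a conjunction of $m$ members of $\Rfn(U)$.
\begin{enumerate}[1.]
\item If $U\vdash R\to\Box_U\chi$, then $U\vdash\Box_U^{m+1}\chi$. In particular, if $U\vdash\neg R$, then $U$ has finite height.
\item If $U\vdash R\to\neg H_n$ for $m+1$ different $n$, then $U$ has finite height.
\end{enumerate}
\end{lem}

\begin{proof}
A formula $\Box q\to q$ fails at no more than one point of a chain in a Kripke model. So every chain of $m+1$ points contains a point that satisfies $R$. A point that refutes $\Box^{m+1}\chi$ begins a chain of $m+1$ points that refute $\Box\chi$. A point that refutes $\Box^N\bot$ begins a chain that meets each of $H_0,\dots,H_N$. Hence, in both cases, $\GL$ derives the conclusion from the hypothesis and its necessitation.
\end{proof}

For $\Sigma_1$-sentences, $\tau<\tau'$ says that $\tau$ has a witness smaller than every witness of $\tau'$, and $\tau\leq\tau'$ is the non-strict version. We need the Friedman--Goldfarb--Harrington Theorem.

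\begin{lem}[see \cite{Vis}]\label{fgh}
From a theory $U$ and a $\Sigma_1$-sentence $\tau$, one finds primitive recursively a $\Sigma_1$-sentence $\nu$ and a $\PA$-proof of $\Box_U\nu\iff(\tau\vee\Box_U\bot)$.
\end{lem}

It follows that a consistent $U$ is $\Sigma_1$-sound if and only if $U\vdash\Box_U\nu$ always implies $U\vdash\nu$. So both height and $\Sigma_1$-soundness are preserved by isomorphisms. A $\Sigma_1$-sound theory has infinite height.

\section{Coherent Theories of equal Height have isomorphic Algebras}\label{construction}

We shall realise the modal language in both theories, in such a way that both realisations are onto and make the same formulas provable. As in \cite{PK}, each theory supplies half of the letters and has to imitate the other half.

We regard the theories as players who make claims, and we blame the author of the first false claim. A claim is also a move, since it makes a boxed formula true. As long as both players can avoid blame, each theory copies the claims of the other. When this is no longer possible, or when $\sigma$ is witnessed, a bell rings. From then on, each theory replaces its opponent by a strategy in a finite game.

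The bell comes from Guaspari and Solovay \cite{GS}, and is also used in \cite{KV}. Realisations that watch their own proofs go back to Solovay \cite{Sol}, and were developed for provability algebras by Shavrukov \cite{ShSub,Sh97}. Treating an enumeration as a game is an idea of Lachlan \cite{Lac}.

Throughout, $i$ is $0$ or $1$, and $j$ is $1-i$. Everything in the next two subsections is formalisable in $\PA$.

\subsection{Records and Scores}

Modal formulas are built from letters $p_0,p_1,\dots$ with $\top,\bot,\neg,\wedge,\vee,\to,\Box$, all taken as primitive. The letter $p_n$ belongs to player $n \bmod 2$. We fix a letterless formula $G$, the \emph{guard}. For theories of infinite height it will be $\top$.

An \emph{$i$-claim} is a pair $(A,i)$, where $A$ is a modal formula. A \emph{record} is a finite sequence of claims. We write $\init$ for `is an initial segment of' and $\ast$ for appending. For a finite or infinite sequence $W$ of claims and a record $u$, we define:
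\begin{itemize}
\item $X(W):=\{A\mid \text{the formula $G\to A$ is claimed in $W$}\}$,
\item $\Sub(u):=\{A\mid \Box A \text{ is a subformula of $G$ or of a formula claimed in $u$}\}$.
\end{itemize}

Let $X$ be a set of formulas and let $a$ be a binary string that is long enough to cover the letters of $u$. We evaluate the formulas of $u$ \emph{under $(X,a)$} by classical logic, reading $p_n$ as $a_n=1$ and $\Box A$ as $A\in X$. The \emph{score} of player $j$ is
\[
\sco_j(u,X,a):=\begin{cases}
1 & \text{if the first false claim of $u$ is an $i$-claim,}\\
-1 & \text{if the first false claim of $u$ is a $j$-claim,}\\
0 & \text{if no claim of $u$ is false.}
\end{cases}
\]
For shorter $a$, let $\sco_j(u,X,a)$ be the maximum of $\sco_j(u,X,a0)$ and $\sco_j(u,X,a1)$ if $p_{|a|}$ belongs to $j$, and their minimum otherwise. These equations then hold for all $a$. We have $\sco_0=-\sco_1$, and the score depends on $X$ only through the finite set $X\cap\Sub(u)$. We omit $a$ if it is empty, and we put $\sco_j(u):=\sco_j(u,X(u))$.

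Player $j$ can play optimally for all initial segments of a sequence $W$ at once. Let $X=X(W)$, and let $p_{|a|}$ belong to $j$. The \emph{choice of $j$ at $a$ for $W$} is $1$ if
\[
\sco_j(u,X,a1)\geq\sco_j(u,X,a0)\quad\text{for all records }u\init W,
\]
and it is $0$ otherwise. A string \emph{obeys $j$} if each of its bits that belongs to $j$ is the choice of $j$ at the preceding part of the string.

\begin{lem}\label{score}
\begin{enumerate}[1.]
\item If $u\init v$ and $\sco_j(u,X,a)\neq0$, then $\sco_j(v,X,a)=\sco_j(u,X,a)$.
\item Let $u\init W$ and $X=X(W)$. If $b\init a$ and $a$ obeys $j$ for $W$, then $\sco_j(u,X,a)\geq\sco_j(u,X,b)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) is clear for long $a$, and it is preserved by maxima and minima.

For (2), note that a bit of player $i$ cannot lower $\sco_j$. So it suffices to see that the choice of $j$ at a string $c$ attains the maximum for every $u\init W$. Suppose $\sco_j(u,X,cd)>\sco_j(u,X,cd')$, where $\{d,d'\}=\{0,1\}$. Then the left side is $1$ or the right side is $-1$. By (1), the opposite strict inequality holds for no extension of $u$. As the initial segments of $W$ are comparable, only one of the two strict inequalities can occur among them.
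\end{proof}

\subsection{Steering}

An \emph{$i$-move} from a record $v$ appends a claim $(G\to A,i)$ with $A\in\Sub(v)\setminus X(v)$. A move enlarges $X(v)$ and leaves $\Sub(v)$ unchanged. So only finitely many records can be reached from a record $w$ by moves. We call them the \emph{positions over $w$}.

Let $P$ be a set of positions over $w$. By backward recursion, we say that \emph{$j$ can steer $v$ into $P$} if at least one of the following holds.
\begin{description}
\item[Waiting] $v\in P$, and $j$ can steer the result of every $i$-move from $v$ into $P$.
\item[Moving] $j$ can steer the result of some $j$-move from $v$ into $P$.
\end{description}
This relation is primitive recursive, and it is monotone in $P$.

\begin{lem}\label{det}
If $j$ cannot steer $v$ into $P$, then $i$ can steer $v$ into the complement of $P$.
\end{lem}

\begin{proof}
We use backward induction. Since Moving fails for $j$, player $i$ can steer the result of every $j$-move into the complement. So, if $v\notin P$, then Waiting holds for $i$. If $v\in P$, then, since Waiting fails for $j$, some $i$-move leads to a position that $j$ cannot steer into $P$. Then Moving holds for $i$.
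\end{proof}

A record $w$ is \emph{safe for $j$} if $j$ can steer $w$ into $\{v\mid\sco_j(v)\geq0\}$. The empty record is safe for both players, since a player who never moves owns no claim. By Lemma~\ref{det}, if $w$ is not safe for $i$, then $j$ can steer $w$ into $\{v\mid\sco_j(v)=1\}$.

\subsection{The Construction}\label{machine}

We are given theories $U_0,U_1$, a guard $G$ and a $\Sigma_1$-sentence $\sigma$. We assume the following.
\begin{description}
\item[Guard] Each $U_i$ proves $\Box G$, where $\Box$ is read as $\Box_i$.
\item[Transfer] $\Coh(\sigma)$ is true and provable in both theories.
\end{description}
We do not yet assume that $\sigma$ is false. Let $V:=\PA+\Coh(\sigma)$. This theory is true, and $\PA$ verifies that both $U_i$ extend it.

Let $\phi^i_0,\phi^i_1,\dots$ list the sentences of $U_i$. We also fix a list of all triples $(i,A,q)$, where $A$ is a modal formula and $q$ is a number. All lists are primitive recursive and $\PA$-verifiably exhaustive. The definitions below depend on an arithmetical formula $\theta(x,y)$, which we choose at the end.

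\medskip\noindent\textsc{The realisations.}
For a string $a$, let $[a]$ be the conjunction of the $p_n$ with $a_n=1$ and the $\neg p_n$ with $a_n=0$. The map $A\mapsto A^i$ commutes with the connectives, and:
\begin{itemize}
\item $(\Box A)^i:=\Box_iA^i$,
\item $p_{2m+i}^i:=\phi^i_m$,
\item $p_n^i:=\bigvee_{|a|=n}\bigl([a]^i\wedge\theta(i,a)\bigr)$, if $p_n$ belongs to $j$.
\end{itemize}

\medskip\noindent\textsc{The common record.}
Let $w_0$ be empty. If the $t$-th triple is $(i,A,q)$ and $q$ is a $U_i$-proof of $A^i$, let $w_{t+1}:=w_t\ast(A,i)$. Otherwise, let $w_{t+1}:=w_t$.

The \emph{bell rings at $r$} if $r$ is the least number such that $\sigma$ has a witness $<r$, or $w_{r+1}$ is not safe for some player. In that case, $w_r$ is safe for both players. Let $\Bell$ be the $\Sigma_1$-sentence saying that the bell rings.

\medskip\noindent\textsc{The record of side $i$.}
If the bell does not ring, $W^i$ is the union of the $w_t$. If it rings at $r$, side $i$ selects a starting record and a target $P$.
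\begin{description}
\item[Attack] If $w_{r+1}$ is not safe for $i$, it starts from $w_{r+1}$, with $P=\{v\mid\sco_j(v)=1\}$.
\item[Defence] Otherwise, it starts from $w_r$, with $P=\{v\mid\sco_j(v)\geq0\}$.
\end{description}
In both cases, $j$ can steer the starting record into $P$. Side $i$ now plays on behalf of player $j$, and lets the proofs of $U_i$ play for player $i$. At each later stage $t$, with current position $v$, it acts as follows.
\begin{enumerate}[(A)]
\item If Waiting fails for $j$ at $v$, it makes the least $j$-move that witnesses Moving.
\item Otherwise, it looks for the least $A\in\Sub(v)\setminus X(v)$ such that $(G\to A)^i$ has a $U_i$-proof $\leq t$. If there is one, it appends $(G\to A,i)$.
\end{enumerate}
Player $j$ can steer every position so reached into $P$. The number of moves is bounded, so there is a final position. We take this to be $W^i$. It satisfies Waiting, and so it lies in $P$.

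\medskip\noindent\textsc{The fixed point.}
The record of side $i$ at stage $t$ is primitive recursive in $t$ and $\gnum\theta$, and it only grows with $t$. Put $X^i:=X(W^i)$. Then `$u\init W^i$' and `$A\in X^i$' are expressed by $\Sigma_1$-formulas. By the Fixed Point Lemma, we choose $\theta$ such that $\PA$ proves
\[
\theta(i,a)\iff\text{the choice of $j$ at $a$ for $W^i$ is $1$}.
\]

\medskip
For later use, we allow two liberties. First, $\sigma$ may depend primitive recursively on $\gnum\theta$. Secondly, the target in Defence may be replaced by a smaller one, chosen primitive recursively, provided that $j$ can steer $w_r$ into it. In every case, $\PA$ proves the following facts directly from the definitions.
\begin{enumerate}[(F1)]
\item If $u\init W^i$, $A\in\Sub(u)$ and $\Box_i(G\to A)^i$, then $A\in X^i$.
\item If $(A,i)$ occurs in $W^i$, then $\Box_iA^i$.
\item If the bell rings, then $W^i$ lies in its target. So, by Lemma~\ref{score}(1), we have $\sco_j(u,X^i)\geq0$ for all $u\init W^i$.
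\item If the bell does not ring, then $\sigma$ is false, $W^0=W^1$, and every $A$ with $\Box_0A^0$ or $\Box_1A^1$ is claimed in this sequence.
\end{enumerate}

\subsection{The Verification}

The main point is that (F2) extends to the claims of the other player. Let $\Corr$ be the arithmetical sentence
\[
\text{for both $i$ and all $A$: if $A$ is claimed in $W^i$, then $\Box_iA^i$.}
\]
When reasoning in $U_i$, we say that a claim with formula $A$ \emph{fails} if $\neg A^i$. We use this word only for the claims of a record that is given outside $U_i$. So statements about failure are finite Boolean combinations of sentences, and no truth predicate is involved.

\begin{claim}\label{evaluation}
For each record $u$ and string $b$, the theory $U_i+\Corr+(u\init W^i)+[b]^i$ proves the following.
\begin{enumerate}[1.]
\item If $\sco_j(u,X^i,b)\geq0$, then the first failing claim of $u$, if any, is an $i$-claim.
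\item If $\sco_j(u,X^i,b)=1$, then some $i$-claim of $u$ fails.
\end{enumerate}
Moreover, $\PA$ verifies that this is so for all $u$ and $b$.
\end{claim}

\begin{proof}
Take $n\geq|b|$ larger than the indices of the letters in $u$. We reason in the given theory. For each $A\in\Sub(u)$, we have
\[
A\in X^i\quad\text{iff}\quad\Box_i(G\to A)^i\quad\text{iff}\quad\Box_iA^i.
\]
The first equivalence holds by $\Corr$ and (F1), and the second by Guard. Exactly one string $a$ of length $n$ satisfies $[a]^i$, and we argue by cases on $a$. A formula $B$ of $u$ is true under $(X^i,a)$ if and only if $B^i$ holds. The string $a$ extends $b$. It obeys $j$, by the definition of the realisation and the choice of $\theta$. So $\sco_j(u,X^i,a)\geq\sco_j(u,X^i,b)$ by Lemma~\ref{score}(2). Both assertions follow.

This proof is obtained primitive recursively from $u$ and $b$, by case distinctions over finitely many strings and subsets of $\Sub(u)$. Its construction can be carried out in $\PA$.
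\end{proof}

\begin{claim}\label{correct}
$V\vdash\Corr$.
\end{claim}

\begin{proof}
By L\"ob's Theorem, we may reason in $V$ under the assumption $\Box_V\Corr$. Then both $U_0$ and $U_1$ prove $\Corr$. We show, by induction on the length of $u$ and for both sides together, that if $u\init W^i$ ends in a claim of $A$, then $U_i\vdash A^i$. For an $i$-claim, this is (F2).

Suppose that $u$ ends in $(A,j)$. By $\Sigma_1$-completeness, $U_i$ proves $u\init W^i$. By the induction hypothesis, $U_i$ proves that no earlier claim of $u$ fails. So, by Claim~\ref{evaluation}(1), it suffices to show
\begin{equation}\label{goal}
U_i\vdash\sco_j(u,X^i)\geq0.
\end{equation}
By (F3), $U_i+\Bell$ proves this inequality. If the bell rings, then $U_i\vdash\Bell$, and we are done.

Suppose that the bell does not ring. Then $u\init W^j$, and $U_j$ proves this. By (F2), $U_j$ proves that no $j$-claim of $u$ fails. We apply Claim~\ref{evaluation}(2) on side $j$, and find that $U_j\vdash\sco_i(u,X^j)\neq1$. In other words, $U_j\vdash\sco_j(u,X^j)\geq0$. The last inequality is $\PA$-provably equivalent to the $\BS$-sentence
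\[
\gamma:=\bigvee_{\substack{Y\subseteq\Sub(u)\\ \sco_j(u,Y)\geq0}}\Bigl(\bigwedge_{B\in Y}B\in X^j\;\wedge\bigwedge_{B\in\Sub(u)\setminus Y}B\notin X^j\Bigr).
\]
By $\Coh(\sigma)$, we have $U_i\vdash\sigma\vee\gamma$. By (F4), the theory $U_i+\neg\,\Bell$ proves $\neg\sigma$ and $X^i=X^j$. So it too proves $\sco_j(u,X^i)\geq0$. This gives \eqref{goal}.
\end{proof}

Thus $\Corr$ is true, and it is provable in both theories. For a record $w$, let $R^i_w$ be the conjunction of the sentences $\Box_iA^i\to A^i$ for $A\in\Sub(w)$.

\begin{claim}\label{attack}
$V$ proves the following. If the bell rings at $r$ and $w:=w_{r+1}$ is not safe for $i$, then $U_i\vdash G^i\wedge\neg R^i_w$.
\end{claim}

\begin{proof}
We reason in $V$. By $\Sigma_1$-completeness, $U_i$ proves that side $i$ attacks from $w$. So it proves that $W^i$ is one of the finitely many positions $v$ over $w$ with $\sco_j(v)=1$. By $\Corr$, it also proves that no claim of $w$ fails.

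Consider any such $v$, and reason in $U_i+(W^i=v)$. By Claim~\ref{evaluation}(2), some claim of $v$ fails. This claim is not in $w$, so its formula is $G\to A$ for some $A\in\Sub(w)$. We have $G^i$ and $\neg A^i$. By $\Corr$ and Guard, we also have $\Box_iA^i$. Hence $G^i\wedge\neg R^i_w$.
\end{proof}

Let $e$ be the primitive recursive function given by $e(\phi^0_m):=p^1_{2m}$.

\begin{claim}\label{silent}
$V+\neg\,\Bell$ proves $\forall A\,(\Box_0A^0\iff\Box_1A^1)$. It also proves that $e$ induces an isomorphism from $\D_{U_0}$ to $\D_{U_1}$.
\end{claim}

\begin{proof}
The equivalence follows from (F4) and $\Corr$. It says that the two realisations have the same kernel. Both are onto, and both commute with the connectives and with $\Box$. So $A^0\mapsto A^1$ is a well-defined isomorphism, and $e$ induces it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iso}, from right to left]
Let the false sentence $\sigma$ witness coherence. If the common height is $n+1$, take $G:=\Box^n\bot$. If it is infinite, take $G:=\top$. Then Guard and Transfer hold.

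Suppose that the bell rings at $r$. Since $\sigma$ is false, $w:=w_{r+1}$ is not safe for some $i$. As $V$ is true, Claim~\ref{attack} gives $U_i\vdash G^i\wedge\neg R^i_w$. In the finite case, this makes the height of $U_i$ at most $n$. In the infinite case, it contradicts Lemma~\ref{chain}(1). So $\neg\,\Bell$ is a true $\Pi_1$-sentence. By Claim~\ref{silent}, $e$ is a verifiable isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{examples}]
For (1), let $\sigma_i$ be a false $\Sigma_1$-theorem of $U_i$, and let $\sigma$ be $\sigma_0\vee\sigma_1$ in $\Sigma_1$-form. Then $\PA$ proves $\Box_0\sigma\wedge\Box_1\sigma$, and hence $\Coh(\sigma)$. So any two $\Sigma_1$-unsound theories are coherent.

For (2), both theories are $\Sigma_1$-sound, so both have infinite height. With $\sigma:=\neg\pi$, the formalised Deduction Theorem gives $\PA\vdash\Coh(\sigma)$.
\end{proof}

\section{Only letterless Sentences are invariant}\label{invariant}

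In this section, $T$ is a consistent theory and $\Box$ is $\Box_T$. We call a sentence \emph{fixed} if it is fixed by all computable automorphisms of $\D_T$. The fixed sentences form a subalgebra.

We run the construction with the same theory on both sides and with $\phi^0_0:=\phi$. So $p_0^0$ is $\phi$, and $p_0^1$ is its intended image. If $\phi$ is fixed, a proof of $p_0^0\iff p_0^1$ must turn up. We let the construction react to that proof.

\subsection{The finite Levels}

With a guard, one of the players can always afford to decide $p_0$ wherever the guard is false.

\begin{lem}\label{insert}
For every record $w$, either $w':=w\ast(G\vee p_0,0)$ is safe for $0$, or $w'':=w\ast(G\vee\neg p_0,1)$ is safe for $1$. This is provable in $\PA$.
\end{lem}

\begin{proof}
The two records have the same sets $\Sub$ and $X$, so they admit the same sequences of moves. Let $v'$ and $v''$ be obtained from them by the same moves, and let $X:=X(v')=X(v'')$. We show that
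\begin{equation}\label{compare}
\sco_1(v',X,a)=1\quad\text{implies}\quad\sco_1(v'',X,a)\geq0.
\end{equation}
This implication is preserved by maxima and minima, so we may assume that $a$ is long. The first false claim of $v'$ is then a $0$-claim. There are three cases.
\begin{itemize}
\item It lies in $w$. Then it is also the first false claim of $v''$.
\item It is $(G\vee p_0,0)$. Then $G$ and $p_0$ are false. So $G\vee\neg p_0$ and all moves are true, and $v''$ has no false claim.
\item It is a move. Then $G$ is true, and this move is also the first false claim of $v''$.
\end{itemize}
This proves \eqref{compare}. If $w'$ is not safe for $0$, then player $1$ can steer $w'$ into $\{v\mid\sco_1(v)=1\}$. By \eqref{compare}, he can steer $w''$ into $\{v\mid\sco_1(v)\geq0\}$.
\end{proof}

\begin{theorem}\label{levels}
If $\phi$ is fixed, then $T+H_n$ decides $\phi$, for every $n$.
\end{theorem}

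\begin{proof}
We may assume that $T\nvdash\Box^n\bot$. Then $\sigma:=\Box^{n+1}\bot$ is false. Let $U:=T+\sigma$. For $k\leq n$, the formalised L\"ob Theorem makes $\Box(\sigma\to\Box^k\bot)$ equivalent to $\Box^{k+1}\bot$. So, by induction,
\begin{equation}\label{heights}
\PA\vdash\Box_U^k\bot\iff\Box^k\bot\qquad(k\leq n+1).
\end{equation}
We take $U_0:=U_1:=U$ and the guard $G:=\Box^n\bot$. Guard holds by \eqref{heights}. Since $\Coh(\sigma)$ is trivial, $V$ is just $\PA$.

We make one change in the common record. The triples are now treated at the even steps. At step $t=2q+1$, nothing is added unless $q$ is a $U$-proof of $p_0^0\iff p_0^1$. In that case we \emph{insert} a claim: $w_{t+1}$ is $w_t\ast(G\vee p_0,0)$ if this is safe for $0$, and it is $w_t\ast(G\vee\neg p_0,1)$ otherwise. By Lemma~\ref{insert}, $w_{t+1}$ is safe for the owner of the inserted claim.

Of the facts (F1)--(F4), this affects only (F2), and only for inserted claims. We used (F2) twice, both times in the proof of Claim~\ref{correct}. The second use is now unnecessary: $U$ proves $\sigma$, and hence $\Bell$, so \eqref{goal} follows from (F3).

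The first use was for a record $u\init W^i$ that ends in $(A,i)$. Suppose this claim was inserted, so that $u=w_{t+1}$ and the bell has not rung before $t$. It does not ring at $t$ either. Otherwise, as $u$ is safe for $i$, side $i$ would defend from $w_t$ and would never adopt the inserted claim. Hence $u\init W^j$. On side $j$, the claim belongs to the other player, so the argument for that case gives $U\vdash A^j$. That argument uses the induction hypothesis only for shorter records. Now $G^0=G^1$, and $p_0^0\iff p_0^1$ has a $U$-proof. So $U\vdash A^i$. Thus all claims of Section~\ref{construction} remain valid.

By Claim~\ref{attack} and \eqref{heights}, we have $\PA\vdash\Bell\to\sigma$. So the bell does not ring. By Claim~\ref{silent}, $e$ is an automorphism of $\D_U$, and, for every $\chi$,
\begin{equation}\label{outside}
\PA+\neg\sigma\vdash\Box_U\chi\iff\Box_Ue(\chi).
\end{equation}
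We extend $e$ to $\D_T$ by putting
\[
E(\chi):=(\sigma\wedge e(\chi))\vee(\neg\sigma\wedge\chi).
\]
This is a computable Boolean automorphism. We check that it commutes with $\Box$.

In $T+\sigma$ we have $\Box\sigma$, so $\Box$ and $\Box_U$ agree. There the sentences $\Box E(\chi)$, $\Box_Ue(\chi)$, $e(\Box_U\chi)$ and $E(\Box\chi)$ are equivalent. In $T+\neg\sigma$, the sentence $\Box E(\chi)$ is equivalent to $\Box_Ue(\chi)\wedge\Box(\neg\sigma\to\chi)$. By \eqref{outside}, this is equivalent to $\Box\chi$, and so to $E(\Box\chi)$.

Thus $E$ is an automorphism of $\D_T$. Since $\phi$ is fixed, $U\vdash p_0^0\iff p_0^1$. So a claim is inserted, and it belongs to $W^0$ because the bell does not ring. By $\Corr$, either $U\vdash G^0\vee\phi$ or $U\vdash G^0\vee\neg\phi$. By \eqref{heights}, this says that $T+H_n$ decides $\phi$.
\end{proof}

\subsection{Beyond the finite Levels}

Theorem~\ref{levels} says nothing about a sentence like $\Con(\ZF)$ over $\PA$, which is refuted by every $H_n$. For such sentences we let the bell really ring.

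\begin{theorem}\label{beyond}
Suppose that $T$ has infinite height and that $\phi$ is fixed.
\begin{enumerate}[1.]
\item $T+\Rfn(T)$ decides $\phi$.
\item If $T\vdash\Box\phi$, then $T\vdash\phi$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the construction of Section~\ref{machine}, without insertions. We take $U_0:=U_1:=T$, $G:=\top$, and
\[
\sigma:=\Box(p_0^0\iff p_0^1).
\]
Guard and Transfer are trivial. We divide the positions over $w_r$ into
\[
P_0:=\{v\mid\sco_0(v)=1\text{ or }\sco_0(v,X(v),1)\geq0\}
\]
and its complement $P_1$. Here the last argument is the string with the single bit $1$. Since $p_0$ belongs to player $0$, we have $P_j\subseteq\{v\mid\sco_j(v)\geq0\}$ for both $j$. In Defence, side $i$ uses the target $P_j$ if $j$ can steer $w_r$ into it, and the usual target otherwise.

If the bell did not ring, then $e$ would be an automorphism, by Claim~\ref{silent}. Since $\phi$ is fixed, $\sigma$ would be true, contradicting (F4). So the bell rings, say at $r$. By Claim~\ref{attack} and Lemma~\ref{chain}(1), $w_{r+1}$ is safe for both players. Hence $\sigma$ has a witness $<r$. It follows that $r\geq1$, that
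\begin{equation}\label{alarm}
T\vdash\phi\iff p_0^1,
\end{equation}
and that both sides defend from $w:=w_r$.

\medskip
Ad (1). By $\Corr$, the theory $T$ proves $A^i$ for every $A$ claimed in $w$. Since $T$ also proves $\Corr$, the theory $T+R^i_w+(W^i=v)$ proves that no claim of $v$ fails, for each position $v$ over $w$. By Lemma~\ref{det}, one of the following cases applies.

\smallskip
Case 1: player $0$ can steer $w$ into $P_0$. Then $T\vdash W^1\in P_0$. Let $v\in P_0$ and $X:=X(v)$, and reason in $T+R^1_w+(W^1=v)$. By Claim~\ref{evaluation}(2), we have $\sco_0(v)\neq1$. Since $v\in P_0$, we find
\[
\sco_0(v,X,1)=0\geq\sco_0(v,X,0).
\]
By Lemma~\ref{score}(1), the same holds for every $u\init v$. So the choice of player $0$ at the empty string is $1$, and $p_0^1$ holds. Using \eqref{alarm}, we conclude that $T+R^1_w\vdash\phi$.

\smallskip
Case 2: player $1$ can steer $w$ into $P_1$. Then $T\vdash W^0\in P_1$. Let $v\in P_1$, so that $\sco_1(v,X(v),1)=1$. Reason in $T+R^0_w+(W^0=v)$. If $\phi$ holds, then Claim~\ref{evaluation}(2), with $b=1$, shows that some claim of $v$ fails. This is impossible. We conclude that $T+R^0_w\vdash\neg\phi$.

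\medskip
Ad (2). Let $q$ be a $T$-proof of $\Box\phi$. We arrange that the list of triples begins with $(0,\Box p_0,q)$. This is not circular, since $(\Box p_0)^0$ does not depend on $\theta$. As $r\geq1$, the first claim of $w$ is $(\Box p_0,0)$.

Consider $W^1$ in the standard model. It extends $w$, and $\sco_0(W^1)\geq0$. So its first claim is true under $X^1$. This means that $\top\to p_0$ is claimed in $W^1$. By $\Corr$, we have $T\vdash p_0^1$. By \eqref{alarm}, $T\vdash\phi$.
\end{proof}

\subsection{The invariant Operators}

\begin{proof}[Proof of Theorem~\ref{fixed}]
Only the implication from (4) to (1) needs an argument. We keep writing $T$ for the theory. Let $\phi$ be fixed. If $T$ has finite height $h$, then $T\vdash\bigvee_{n<h}H_n$, and we are done by Theorem~\ref{levels}.

Suppose that the height is infinite. By Theorem~\ref{beyond}(1), we may assume that $T+\Rfn(T)\vdash\phi$, replacing $\phi$ by its negation if necessary. By Lemma~\ref{chain}(2), the set $F:=\{n\mid T\vdash H_n\to\neg\phi\}$ is finite. Put
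\[
\psi:=\phi\vee\bigvee_{n\in F}H_n.
\]
All the sentences $\Box^k\psi$ are fixed. By Theorem~\ref{levels}, $T\vdash\Box^n\bot\to\psi$ for every $n$. Hence $T\vdash H_n\to\Box\psi$ for every $n$. By Lemma~\ref{chain}(2), $T+\Rfn(T)$ does not refute $\Box\psi$. So it proves $\Box\psi$, by Theorem~\ref{beyond}(1).

Now Lemma~\ref{chain}(1) gives $T\vdash\Box^{m+1}\psi$ for some $m$. Applying Theorem~\ref{beyond}(2) repeatedly, we obtain $T\vdash\psi$. Therefore $T\vdash\phi\iff\bigwedge_{n\in F}\neg H_n$.
\end{proof}

\begin{cor}\label{operators}
\begin{enumerate}[1.]
\item An operator on a class of consistent theories is invariant if and only if, on each isomorphism type of provability algebras, it is given by a single letterless formula.
\item Let $U$ be $\Sigma_1$-sound, and consider the class of theories $U+\pi$ with $\pi$ a true $\Pi_1$-sentence. Up to provable equivalence, the invariant operators on this class with $\Pi_1$ values are exactly
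\[
\top,\quad\Con,\quad\Con^2,\quad\Con^3,\quad\dots\quad\text{and}\quad\bot.
\]
\end{enumerate}
\end{cor}

\begin{proof}
The value of an invariant operator at a theory is fixed by all automorphisms, so it is letterless. Isomorphisms preserve the values of letterless formulas. This proves (1).

In (2), there is only one isomorphism type, by Corollary~\ref{examples}. So it suffices to find the fixed $\Sigma_1$-sentences $\chi$ of $U$. By the preceding proof, $\chi$ is a finite disjunction of sentences $H_n$, or the negation of one. For $k<n$, the theory $U$ proves $\chi\to\Box_U\chi$ and $H_n\to\neg\,\Box_U\neg H_k$. So the set of $n$ with $U\vdash H_n\to\chi$ is closed downwards. Hence $\chi$ is $\top$ or some $\Box_U^n\bot$.
\end{proof}

So these operators are well-ordered by strength, and G\"odel's is the weakest non-trivial one. Rosser's gain in generality cannot be had invariantly, since a theory of height $1$ decides every letterless sentence. We also note that the list stops short of the transfinite iterates. For example, the sentence $\forall x\,\Con^x(\PA)$ is moved by an automorphism of $\D_\PA$.

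\section{On the Necessity of Coherence}\label{necessity}

Isomorphisms preserve height and $\Sigma_1$-soundness, and any two $\Sigma_1$-unsound theories are coherent. So the following result completes the proof of Theorem~\ref{iso}. Its first step, in which a sequence of $\Sigma_1$-sentences is coded by a single element, is in the spirit of \cite{Sh93}.

\begin{theorem}\label{converse}
Let $U_0$ and $U_1$ be $\Sigma_1$-sound, and let $e:\D_{U_0}\to\D_{U_1}$ be any isomorphism. There is a false $\Sigma_1$-sentence $\sigma$ with the following properties.
\begin{description}
\item[Local Identity] $U_1\vdash e(\sigma\vee\gamma)\iff(\sigma\vee\gamma)$ for every $\gamma\in\BS$.
\item[Pointwise Coherence] $\Coh(\sigma)$ is true, and each of its instances is provable in both theories.
\end{description}
If $e$ is verifiable, then $U_0$ and $U_1$ are coherent.
\end{theorem}

\begin{proof}
List the $\Sigma_1$-sentences as $\tau_0,\tau_1,\dots$, and write $H^i_n$ for $H_n$ formed with $\Box_i$. Let $\nu_n$ be given by Lemma~\ref{fgh} for $U_0+H^0_n$ and $\tau_n$. Using a $\Sigma_1$ truth predicate, we form the sentence $\alpha:=\exists x\,(H^0_x\wedge\nu_x)$. Then $\PA+H^0_n\vdash\alpha\iff\nu_n$. By the formalised L\"ob Theorem, $\Box_0\neg H^0_n$ is equivalent to $\Box_0^{n+1}\bot$. So
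\[
\PA\vdash\Box_0(H^0_n\to\alpha)\iff(\tau_n\vee\Box_0^{n+1}\bot).
\]
Fix a sentence $\alpha'$ that represents $e(\alpha)$, and put $\tau_n^*:=\Box_1(H^1_n\to\alpha')$. The map $\tau\mapsto\tau^*$ is primitive recursive, whatever the complexity of $e$. Applying $e$, we get
\begin{equation}\label{star}
U_1\vdash\tau_n^*\iff(e(\tau_n)\vee\Box_1^{n+1}\bot).
\end{equation}
So $U_1\vdash\tau_n^*$ if and only if $U_0\vdash\tau_n\vee\Box_0^{n+1}\bot$. By $\Sigma_1$-soundness, $\tau^*$ is true if and only if $\tau$ is true.

For each $\Sigma_1$-sentence $\tau$, we find primitive recursively a $\Sigma_1$-sentence $\mu_\tau$ with $\PA\vdash\mu_\tau\iff(\tau<\mu_\tau^*)$. Let $\lambda_\tau:=(\mu_\tau^*\leq\tau)$. If $\lambda_\tau$ were true, then $\mu_\tau^*$ would be true and $\mu_\tau$ false. So $\lambda_\tau$ is false, and hence so is $\lambda_\tau^*$. Let $\pi_1$ be the true $\Pi_1$-sentence saying that all $\lambda_\tau$ and all $\lambda_\tau^*$ are false.

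We have $U_0\vdash\tau\to(\mu_\tau\vee\lambda_\tau)$. By \eqref{star}, it follows that $U_1\vdash e(\tau)\to(\mu_\tau^*\vee\lambda_\tau^*)$. Also, $\PA\vdash\mu_\tau^*\to(\tau\vee\lambda_\tau)$. Hence $U_1+\pi_1\vdash e(\tau)\to\tau$.

Let $\pi_0$ be obtained in the same way from $e^{-1}$. Let $\sigma$ be $\neg(\pi_0\wedge\pi_1)$ in $\Sigma_1$-form. For all $\Sigma_1$-sentences $\tau$, we now have
\[
U_1\vdash e(\tau)\to(\sigma\vee\tau)\qquad\text{and}\qquad U_1\vdash\tau\to(e(\sigma)\vee e(\tau)).
\]
The second statement comes from applying $e$ to the analogue of the first for $e^{-1}$. Taking $\tau:=\sigma$, we find $U_1\vdash e(\sigma)\iff\sigma$. Thus $U_1+\neg\sigma\vdash e(\tau)\iff\tau$ for all $\tau$. This extends to Boolean combinations, and Local Identity follows.

Local Identity implies that $\Coh(\sigma)$ is true. The sentence $\delta:=\Box_0(\sigma\vee\gamma)$ is $\Sigma_1$ and is provably implied by $\sigma$. So Local Identity also gives $U_1\vdash\delta\iff e(\delta)$, and $e(\delta)$ is $\Box_1(\sigma\vee\gamma)$. This is the instance of $\Coh(\sigma)$ for $\gamma$. By symmetry, $U_0$ proves it too.

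Finally, suppose that $e$ is verifiable from the true $\Pi_1$-sentence $\pi$. We used soundness only to see that $\sigma$ is false. The derivation of Local Identity is uniform in $\gamma$, and can be carried out in $\PA$ from the assumption that $e$ is total and induces an isomorphism. Hence both theories $U_i+\pi$ prove $\Coh(\sigma)$. Let $\sigma'$ be the false sentence $\sigma\vee\neg\pi$ in $\Sigma_1$-form. Over $\PA$, the sentence $\Coh(\sigma')$ follows from $\Coh(\sigma)$. It also follows from $\neg\pi$, by $\Sigma_1$-completeness. So $\Coh(\sigma')$ is true and provable in both theories.
\end{proof}

For $\Sigma_1$-sound theories, then, an isomorphism exists if $\Coh(\sigma)$ is provable in both for some false $\sigma$, and only if each of its instances is provable in both for some false $\sigma$. We end with the question that lies between these two conditions.

\begin{question}
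Does Pointwise Coherence, for some false $\Sigma_1$-sentence, suffice for two $\Sigma_1$-sound theories to have isomorphic provability algebras? If not, what is the exact condition?
\end{question}

\end{document}
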